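# The d-separation criterion by a shortest factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz and Klingler proved that, in a Markov category with conditionals, compatibility with a causal model is equivalent to the global Markov property and to the local one. We give a short proof in the same generality. Its main step is an extremal argument: colour the kernels according to their side of the separating set, and take a shortest coloured factorization. It contains at most one kernel, and that kernel witnesses the conditional independence.

## 1. Known results and what is new

For Bayesian networks, the soundness of d-separation is due to Verma and Pearl [9]. Lauritzen, Dawid, Larsen and Leimer [6] proved that the local and global Markov properties are equivalent and, when densities exist, equivalent to factorization. Forré [2] treated Markov kernels with input variables, by an induction that chains left and right separoid rules.

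The shortest classical argument multiplies the factors on each side of the separator, to get a density of the form $\alpha(x,z)\beta(y,z)$. A recent short graphical proof for discrete variables [1] also rests on a semantics of factors. These arguments need more structure than a Markov category with conditionals provides. Section 5 shows how the direct translation fails.

The general theorem is due to Fritz and Klingler [4, Theorem 34]. It allows any Markov category with conditionals, global inputs, and boxes with several outputs. Theirs is the only proof I know in this generality. Its soundness part consists of three lemmas and a corollary [4, Lemmas 29–31, Corollary 32]. These build a chain of submodels, carry a three-part decomposition of the morphism along the chain, and reduce the general case to this one through a completion of the marginal model. The converse is a second induction over models.

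**What is new is the proof.**

- Soundness follows from one lemma, proved by a minimality argument. The lemma concerns a class of factorizations that makes no reference to the causal model and is closed under the moves we make. There is therefore no chain of submodels and no intermediate independence statement to maintain.
- The lemma applies directly to the definition of d-separation. We need neither the completion of the marginal model nor the final-box lemma of [5].
- The converse is the chain rule, with no induction over models.

We use no result of [4] and no semigraphoid theorem. We also make explicit a condition on inputs that is implicit in [4] and cannot be omitted (Section 4).

The individual moves are old. Merging two kernels and splitting them in the other order is arc reversal, and pruning is barren-node removal; see Shachter [7]. The same moves occur in the induction step of [4, Lemma 30], and unwinding our minimality argument computes essentially the same conditionals. Passing to a connected component is standard and also occurs in [4]. The saving lies in removing the constructions around these moves.

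## 2. Definitions and statement

### Joints and kernels

A *Markov category* $\mathbf C$ is a symmetric monoidal category with terminal unit in which every object carries a commutative comonoid structure, *copy* and *delete*, compatible with $\otimes$ [3]. As in [4], we take $\mathbf C$ strict and suppress permutations of tensor factors.

Fix an object $A$, a finite set $V$ of *wires*, and an object $[v]$ for each wire $v$. For $U\subseteq V$ put $[U]=\bigotimes_{v\in U}[v]$.

A *joint on* $U$ is a morphism $g:A\to[U]$. Its *marginal* $g_T$, for $T\subseteq U$, is obtained by deleting the outputs outside $T$.

A *kernel* $k:P\to O$, for disjoint $P,O\subseteq V$, is a morphism $[P]\to[O]$. It *reads* $P$, *writes* $O$, and *touches* $P\cup O$. Marginals of kernels are defined in the same way. If $g$ is a joint on $U$ with $P\subseteq U$ and $O\cap U=\varnothing$, define a joint on $U\cup O$ by

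$$g\cdot k=\bigl(\mathrm{id}_{[U]}\otimes(k\circ\pi_P)\bigr)\circ\mathrm{copy}_{[U]}\circ g,$$

where $\pi_P$ deletes the wires outside $P$. In words: run $g$, then run $k$ on copies of the wires it reads. Longer products are bracketed from the left.

The category *has conditionals* if every morphism $k:B\to C_1\otimes C_2$ can be computed as follows, for some $k':B\to C_1$ and $k'':B\otimes C_1\to C_2$. Apply $k'$ to a copy of the input, then apply $k''$ to the input and a copy of the result. For stochastic matrices this reads $k(c_1,c_2\mid b)=k'(c_1\mid b)\,k''(c_2\mid b,c_1)$.

For disjoint sets $X,Y,Z$ of wires of a joint $f$, write $X\perp Y\mid Z$ if

$$f_{X\cup Y\cup Z}=h\cdot k\quad\text{for some joint $h$ on $Y\cup Z$ and some kernel }k:Z\to X.\tag{1}$$

This is the asymmetric conditional independence of [2] and [4, Definition 20]. A kernel that reads only part of $Z$ suffices, since it can delete the rest.

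### Diagrams

A *diagram* on $V$ consists of a set $J\subseteq V$ of *inputs* and finitely many *boxes*. Each box $b$ reads a set $\mathrm{in}(b)$ of wires and writes a set $\mathrm{out}(b)$. The set $J$ and the sets $\mathrm{out}(b)$ must partition $V$. There must also be a *topological order*: a listing of the boxes in which each reads only inputs and wires written earlier.

To *prune to* a set $T\subseteq V$, repeatedly erase a box none of whose outputs lies in $T$ or is read by a remaining box. An erasable box stays erasable, so the order of erasure does not matter.

Given disjoint $X,Y,Z\subseteq V$, prune to $X\cup Y\cup Z$. A *path* is a sequence of wires outside $Z$ in which any two consecutive wires are touched by a common surviving box. We say that $Z$ *d-separates* $X$ and $Y$ if no path joins $X$ to $Y$. This is categorical d-separation [4, Definition 24], where pruning is called normalization.

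Let $D(b)$ consist of $\mathrm{out}(b)$ and all wires downstream of it, and put $N(b)=V\setminus D(b)$. Then $J\cup\mathrm{in}(b)\subseteq N(b)$.

**Theorem.** *Let $\mathbf C$ have conditionals. For a diagram on $V$ and a joint $f$ on $V$, the following are equivalent.*

**(F)** *Factorization. There are kernels $p_b:\mathrm{in}(b)\to\mathrm{out}(b)$ such that, for every topological order $b_1,\dots,b_n$,*

$$f=f_J\cdot p_{b_1}\cdots p_{b_n}.$$

**(G)** *Global Markov property. If $Z$ d-separates $X$ and $Y$, and $J\subseteq Y\cup Z$, then $X\perp Y\mid Z$.*

**(L)** *Local Markov property. For every box $b$,*

$$\mathrm{out}(b)\perp N(b)\setminus\mathrm{in}(b)\mid\mathrm{in}(b).$$

The theorem of Fritz and Klingler is the case $A=[J]$, $f_J=\mathrm{id}$. Section 4 gives the translation into their terminology.

## 3. Proof

### Four rules

Let $g$ be a joint on $U$, and let $k:P\to O$ and $l$ be kernels. Each rule assumes that its left-hand side is defined.

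**Delete.** We have $(g\cdot k)_U=g$. If $P\subseteq T\subseteq U$ and $O'\subseteq O$, then $(g\cdot k)_{T\cup O'}=g_T\cdot k_{O'}$.

Indeed, deleting all outputs of a morphism amounts to deleting its inputs, and deleting one of two copies gives the identity.

**Swap.** If $l$ reads nothing that $k$ writes, then $g\cdot k\cdot l=g\cdot l\cdot k$.

Both sides make three copies of the output of $g$, keep one, and feed the other two to $k$ and $l$.

**Merge.** We have $g\cdot k\cdot l=g\cdot m$ for a kernel $m$ that touches only wires touched by $k$ or $l$.

Let $m$ read those wires of $U$ that $k$ or $l$ reads, run $k$ and then $l$ on copies, and return the outputs of both. The two sides differ only in the arrangement of copy maps.

**Split.** If $O=O_1\sqcup O_2$, then $g\cdot k=g\cdot k'\cdot k''$ for some $k':P\to O_1$ and $k'':P\cup O_1\to O_2$.

Having conditionals says exactly that $k$ is the merge of two such kernels.

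By Delete, the joint $h$ in (1) equals $f_{Y\cup Z}$, and $X\perp Y\mid Z$ remains true when $X$ and $Y$ are replaced by subsets.

### The shortest factorization

**Lemma.** *Let $g$ be a joint on $U$, and let $S,Z\subseteq U$ be disjoint. Call a kernel* red *if it touches only wires of $S\cup Z$, and* blue *if it touches no wire of $S$. Suppose that*

$$g=h\cdot k_1\cdots k_r,\tag{2}$$

*where the joint $h$ has no wire in $S$ and every $k_i$ is red or blue. Then $S\perp U\setminus(S\cup Z)\mid Z$.*

*Proof.* Among all factorizations of this kind, choose one with $r$ least. If $r=0$, then $S$ is empty and the claim is trivial. Otherwise $k_1$ is red, because a blue $k_1$ could be absorbed into $h$.

Split $k_1$ into a kernel writing outside $S$ followed by a kernel writing inside $S$, and absorb the first into $h$. The second is still red. So we may assume that $k_1$ writes only wires of $S$. It reads only wires of $Z$, since it is red and $h$ has no wire in $S$.

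Now there is no $k_2$. A red $k_2$ could be merged with $k_1$ into one red kernel. A blue $k_2$ reads nothing that $k_1$ writes, so it could be swapped with $k_1$ and absorbed into $h$. Either move would shorten (2).

Hence $g=h\cdot k_1$, where $k_1$ writes exactly $S$ and reads only wires of $Z$. ∎

### Proof of the theorem

**(F) ⇒ (G).** Let $X,Y,Z$ be as in (G), and prune to $X\cup Y\cup Z$. List the surviving boxes $b_1,\dots,b_r$ in topological order, followed by the erased boxes in reverse order of erasure. This is a topological order, because the outputs of an erased box are read only by boxes erased before it.

Let $U$ consist of $J$ and the outputs of the survivors. It contains $X\cup Y\cup Z$, and Delete gives

$$f_U=f_J\cdot p_{b_1}\cdots p_{b_r}.$$

Let $S\subseteq U$ consist of $X$ and all wires joined to $X$ by a path. It misses $Z$ by definition and misses $Y$ by d-separation, so it also misses $J$. A surviving box that touches $S$ touches only wires of $S\cup Z$, so each kernel in the product is red or blue. The Lemma gives $S\perp U\setminus(S\cup Z)\mid Z$. Passing to subsets gives $X\perp Y\mid Z$.

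**(G) ⇒ (L).** Put $X=\mathrm{out}(b)$, $Z=\mathrm{in}(b)$ and $Y=N(b)\setminus Z$. These sets are disjoint, and $J\subseteq Y\cup Z$.

Consider the boxes that read a wire of $D(b)$. Their outputs lie outside $X\cup Y\cup Z$ and are read only by other such boxes. Pruning therefore erases them all, from last to first. After that, no box other than $b$ touches $X$, and $b$ touches only $X\cup Z$. So no path leaves $X$, and (G) gives $X\perp Y\mid Z$.

**(L) ⇒ (F).** For each box, (L) provides a kernel $p_b:\mathrm{in}(b)\to\mathrm{out}(b)$ with

$$f_{N(b)\cup\mathrm{out}(b)}=f_{N(b)}\cdot p_b.$$

Take any topological order and put $U_i=J\cup\mathrm{out}(b_1)\cup\dots\cup\mathrm{out}(b_i)$. Since $\mathrm{in}(b_i)\subseteq U_{i-1}\subseteq N(b_i)$, Delete gives

$$f_{U_i}=f_{U_{i-1}}\cdot p_{b_i}\qquad(1\le i\le n).$$

As $U_0=J$ and $U_n=V$, these equations combine to give (F). ∎

Conditionals were used only for the Split in the Lemma. Thus (G) ⇒ (L) ⇒ (F) holds in every Markov category, as also observed in [4].

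## 4. The functorial formulation

In [4], a *pure bloom causal model* $\varphi$ over a signature $\Sigma$ is a diagram as above, with ordered ports, in which every wire is an output exactly once. Its wires and boxes carry types from $\Sigma$. A morphism $f:[J]\to[V]$ is *compatible* with $\varphi$ if $f=F(\varphi)$ for a strict Markov functor

$$F:\mathbf{FreeMarkov}_\Sigma\to\mathbf C$$

that sends the type of each wire $v$ to $[v]$.

As is implicit in [4], we assume the data are well typed: wires of equal type carry equal objects, and any generators of $\Sigma$ not occurring in $\varphi$ admit some interpretation. Otherwise no such functor exists.

To unpack compatibility we need only the universal property of the free Markov category [5]. It says that giving $F$ amounts to choosing an object for each wire type and a morphism, with matching domain and codomain, for each box type.

Given $F$, let $p_b$ be the morphism assigned to the type of $b$, precomposed with copying if $b$ reads some wire at several ports. Assembling $\varphi$ one box at a time and applying $F$ gives

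$$F(\varphi)=\mathrm{id}_{[J]}\cdot p_{b_1}\cdots p_{b_n}\tag{3}$$

for every topological order. If the boxes have distinct types, then every family of kernels $p_b$ arises in this way: assign $p_b$ to the type of $b$, deleting any repeated input ports.

By (3) and Delete, compatibility is then equivalent to (F) together with $f_J=\mathrm{id}$. The Theorem therefore gives the following.

**Corollary** (Fritz–Klingler [4, Theorem 34]). *Let $\mathbf C$ be a strict Markov category with conditionals, and let $\varphi$ be a pure bloom causal model whose boxes have distinct types. For $f:[J]\to[V]$, the global and local Markov properties are equivalent. The morphism $f$ is compatible with $\varphi$ if and only if it has these properties and $f_J=\mathrm{id}_{[J]}$.*

**The condition on inputs.** The equation $f_J=\mathrm{id}$ says that $f$ returns its inputs unchanged. It is automatic when there are no inputs. It is not written in the statement in [4], where each input is identified with an output wire, but it cannot be dropped.

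For example, take one input $a$ and one box that reads nothing and writes $x$. In finite sets, with $[a]=[x]=\{0,1\}$, the function $f(t)=(1-t,0)$ satisfies (L), and hence (G). It is not compatible, because it changes its input. Condition (F) describes exactly what the Markov properties say without this convention.

**Latent wires and repeated boxes.** Equation (3) does not require distinct types. A model with latent wires is a marginal of the model in which all wires are outputs, and the two have the same d-separations among the observed wires. Applying (F) ⇒ (G) to the right-hand side of (3) therefore proves soundness for all generalized causal models, which is [4, Corollary 32].

## 5. Why the density shortcut does not suffice

This section is not needed for the proof. The classical argument suggests an even shorter route: combine all the red boxes, treat the wires written by blue boxes as free parameters, and take a single conditional. This fails already for standard Borel spaces. The example adapts the diagonal counterexample of Stein and Széles [8].

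Take three boxes:

1. The first writes $s=u$, uniformly distributed on $[0,1]$.
2. The second reads $u$ and writes $v=y=u$.
3. The third reads $s$ and $v$, and writes $x=1$ if $s=v$ and $x=0$ otherwise.

Then $Z=\{u,v\}$ d-separates $S=\{s,x\}$ from $\{y\}$. The first and third boxes are red, and the second is blue.

For each fixed value of $v$, the red boxes alone give $x=0$ almost surely. So the deterministic kernel $(u,v)\mapsto(u,0)$ is a valid conditional of the red part, for $(s,x)$ given $(u,v)$. In the whole model, however, $x=1$ always, so this kernel does not witness the independence.

The Lemma avoids this problem because each of its moves is an equality between factorizations of the whole joint.

## References

1. R. Di Guardia, T. Ehrhard, J. Evrard and C. Faggian, *Bayesian networks and proof-nets: the proof-theory of Bayesian inference*, arXiv:2602.04045 (2026).
2. P. Forré, *Transitional conditional independence*, arXiv:2104.11547.
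3. T. Fritz, *A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics*, Adv. Math. 370 (2020), 107239.
4. T. Fritz and A. Klingler, *The d-separation criterion in categorical probability*, J. Mach. Learn. Res. 24(46) (2023), 1–49. Numbering follows arXiv:2207.05740.
5. T. Fritz and W. Liang, *Free gs-monoidal categories and free Markov categories*, Appl. Categ. Structures 31 (2023). arXiv:2204.02284.
6. S. L. Lauritzen, A. P. Dawid, B. N. Larsen and H.-G. Leimer, *Independence properties of directed Markov fields*, Networks 20 (1990), 491–505.
7. R. D. Shachter, *Evaluating influence diagrams*, Oper. Res. 34 (1986), 871–882.
8. D. Stein and M. Széles, *Combs, causality and contractions in atomic Markov categories*, arXiv:2404.02017 (2024).
9. T. Verma and J. Pearl, *Causal networks: semantics and expressiveness*, in Uncertainty in Artificial Intelligence 4, North-Holland (1990), 69–76.
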